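\documentclass[a4paper,leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\div{\operatorname{div}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\one}{{\bf 1}}

\begin{document}

\centerline{\large Transport equation: exact criteria of uniqueness for unbounded div $b$}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We give a necessary and sufficient condition for uniqueness of bounded weak solutions to $u_t+b\cdot\nabla u=0$, valid for every $BV$ field with locally integrable divergence. We determine all rearrangement invariant conditions on $\div b$ which imply uniqueness. For $\div b\in BMO$ with unbounded support we find the exact growth of $b$ at infinity that can be allowed. Under the DiPerna--Lions growth condition uniqueness fails even for a smooth autonomous field, which answers a question of Clop, Jiang, Mateu and Orobitg.

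\section{Introduction}

This note concerns the Cauchy problem
\begin{equation}\label{i1}
\begin{array}{lcl}
u_t+b\cdot\nabla u=0 & \mbox{in} & Q=(0,T)\times\R^n,\\
u|_{t=0}=u_0 & \mbox{on} & \R^n,
\end{array}
\end{equation}
for a scalar function $u$ and a given vector field $b$ with unbounded divergence. We want to know exactly when its bounded solutions are unique.

DiPerna and Lions \cite{DL} for Sobolev fields, and Ambrosio \cite{A} for $BV$ fields, proved uniqueness if $\div b\in L_1(0,T;L_\infty)$ and
\begin{equation}\label{i2}
\frac{b}{1+|x|}\in L_1(0,T;L_1(\R^n))+L_1(0,T;L_\infty(\R^n)).
\end{equation}
Exponentially integrable divergence was treated by Desjardins \cite{D}. Mucha \cite{M} allowed $\div b\in L_1(0,T;BMO)$, provided that $\div b$ is supported in a fixed ball and $b/(1+|x|)\in L_1(Q)$; see \cite{S,CCS1,CCS2} for extensions. The strongest results known to us are those of Clop, Jiang, Mateu and Orobitg. In \cite{CJMO1} they obtain uniqueness under \eqref{i2} and
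$$
\div b\in L_1(0,T;L_\infty)+L_1\big(0,T;{\rm Exp}(L/\log^\gamma L)\big)
$$
with $\gamma=1$, give a counterexample for $\gamma>1$, and indicate versions with iterated logarithms. They also ask whether the restriction on the support in \cite{M} is necessary. Their theorem with Gaussian weight \cite{CJMO2} removes it for Sobolev fields obeying a pointwise bound of order $|x|\ln|x|$, but does not apply under the integral condition of \cite{M}. Recent work such as \cite{DF} weakens the regularity of divergence free fields, which is a different direction.

Our standing assumption is
\begin{equation}\label{H}
b\in L_1(0,T;BV_{loc}(\R^n)),\qquad \div b\in L_1(0,T;L_{1(loc)}(\R^n)).
\end{equation}
The second condition is needed to define weak solutions, and the first cannot be dropped even if $\div b=0$, see \cite{Dep}.

\smallskip

For $z\in L_\infty(Q)$, $z_0\in L_\infty(\R^n)$ and $g\in L_1(0,T;L_{1(loc)})$ we write $Dz=g$, $z(0)=z_0$ iff
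\begin{equation}\label{weak}
\int_Q\big[z(\phi_t+b\cdot\nabla\phi+\phi\div b)+g\phi\big]dxdt=-\int_{\R^n}z_0\,\phi(0,\cdot)dx
\end{equation}
for all $\phi\in C_0^\infty([0,T)\times\R^n)$. A bounded solution to \eqref{i1} is a function with $Du=0$, $u(0)=u_0$. We say that {\it uniqueness holds} if $u\equiv0$ is the only bounded solution with $u_0=0$. We put $\jx=(1+|x|^2)^{1/2}$.

\smallskip

The first result characterizes uniqueness for each individual field. It requires neither a growth condition nor a bound on the divergence. Let $b_j$ be any smooth compactly supported fields such that $b_j\to b$ and $\div b_j\to\div b$ in $L_1(0,T;L_{1(loc)})$. Let $X_j(\cdot\,;t,x)$ be the trajectory of $b_j$ passing through $x$ at time $t$, and
$$
I_j(t,x)=\int_0^t\big((\div b_j)^++|b_j|\big)(\tau,X_j(\tau;t,x))\,d\tau .
$$
Thus $I_j$ is the accumulated expansion along the trajectory plus its length.

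\smallskip

{\it {\bf Theorem A.} Assume \eqref{H} and let $c=(\div b)^++|b|$. The problem
\begin{equation}\label{damp}
Dv+cv=0,\qquad v(0)=1
\end{equation}
has exactly one bounded solution, and $0\le v\le1$. For each $u_0\in L_\infty(\R^n)$ there is a solution to \eqref{i1} with $\|u\|_{L_\infty}\le\|u_0\|_{L_\infty}$. Any two bounded solutions with the same datum coincide a.e.\ in $\{v>0\}$, while $\one_{\{v=0\}}$ solves \eqref{i1} with $u_0=0$. The following are equivalent:

(i) uniqueness holds;

(ii) $v>0$ a.e.\ in $Q$;

(iii) there is $w\in L_\infty(Q)$, $w>0$ a.e., such that $wb\in L_1(Q)$ and $w_t+\div(wb)$ is a nonpositive function in $L_1(Q)$;

(iv) for every $R$, \ $\lim_{N\to\infty}\limsup_{j\to\infty}|\{(t,x)\in Q:|x|<R,\ I_j>N\}|=0$.}

\smallskip

The remaining theorems deal with conditions expressed by norms. Given a nondecreasing $\psi:[1,\infty)\to[1,\infty)$, we consider the growth condition
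\begin{equation}\label{G}
b=b^{(1)}+b^{(2)},\qquad \psi(\jx)\frac{b^{(1)}}{\jx}\in L_1(Q),\qquad |b^{(2)}|\le a(t)\jx(1+\ln\jx)
\end{equation}
with $a\in L_1(0,T)$. For $\psi\equiv1$ it is weaker than \eqref{i2}.

We call $K:(0,T)\times[0,\infty)\to[0,\infty)$ a {\it profile} if it is measurable in $t$, continuous, concave and nondecreasing in $m$, $K(t,0)=0$ and $K(\cdot,1)\in L_1(0,T)$. We denote by $M(t;m)$ the maximal solution to
$$
\dot M=K(t,M),\qquad M|_{t=0}=m\ge0.
$$
The size of the divergence will be measured by the one-sided condition
\begin{equation}\label{K}
\int_E\div b(t,x)\,dx\le K(t,|E|)\quad\mbox{for a.e.\ $t$ and all bounded measurable $E$.}
\end{equation}

{\it {\bf Theorem B.} Let $K$ be a profile.

(a) Assume \eqref{H}, \eqref{K}, and \eqref{G} with $\psi\equiv1$. If $u$ is a bounded solution to \eqref{i1}, $\beta:\R\to[0,1]$ is continuous and $\beta(u_0)\in L_1(\R^n)$, then
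\begin{equation}\label{stab}
\int_{\R^n}\beta(u(t,x))dx\le M\Big(t;\int_{\R^n}\beta(u_0)dx\Big)\quad\mbox{for a.e.\ }t.
\end{equation}
In particular, uniqueness holds if $M(\cdot\,;0)\equiv0$.

(b) For each positive value of $\int\beta(u_0)dx$, equality in \eqref{stab} is attained for some $\beta$, $u_0$ and a compactly supported $b\in L_1(0,T;W^1_\infty)$ satisfying \eqref{K}.

(c) Let $M(\cdot\,;0)\not\equiv0$, and let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing with $\omega(r)/r\to\infty$ as $r\to0$. Then uniqueness fails for a compactly supported field which satisfies \eqref{K}, belongs to $L_1(0,T;W^1_p)$ for all $p<\infty$, and obeys $|b(t,x)-b(t,x')|\le a(t)\omega(|x-x'|)$ with some $a\in L_1(0,T)$.}

\smallskip

If $|u|\le N$, then \eqref{stab} gives $\|u(t)\|_{L_p}^p\le N^pM(t;N^{-p}\|u_0\|_{L_p}^p)$. This is the stability theorem of \cite{M} with the best possible modulus. The counterexamples with unbounded divergence in \cite{DL,CJMO1} rest on branching of trajectories. In (c) one may take $\omega(r)=r\ln(e+1/r)$, and then all trajectories are unique.

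\smallskip

{\it {\bf Corollary.} Let $\cal X$ be a rearrangement invariant Banach function space on $\R^n$ and $\varphi(|E|)=\|\one_E\|_{\cal X}$. The assumptions \eqref{H}, \eqref{i2} and $(\div b)^+\in L_1(0,T;{\cal X})+L_1(0,T;L_\infty)$ imply uniqueness if and only if
\begin{equation}\label{ri}
\int_0^1\frac{\varphi(m)}{m}\,dm=\infty .
\end{equation}
If \eqref{ri} fails, there is a compactly supported counterexample with $|\nabla b|\in L_1(0,T;{\cal X})$. For the Orlicz space of a finite Young function $\Phi$, condition \eqref{ri} reads $\int^\infty r^{-2}\ln\Phi(r)\,dr=\infty$.}

\smallskip

This contains the uniqueness theorems of \cite{M,CJMO1}. The same test on $\Phi$, imposed on the whole gradient together with structural assumptions, appears in \cite{ANS} as a condition for uniqueness of trajectories.

The last two results settle the case of $BMO$ with no restriction on the support. We write $\|f\|_*=\|f\|_{BMO(\R^n)}+\|f\|_{L_1(B(0,1))}$.

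\smallskip

{\it {\bf Theorem C.} Assume \eqref{H}, and let $\div b\in L_1(0,T;BMO(\R^n))$ or, more generally, $\div b\le f$ with $\int_0^T\|f(t)\|_*dt<\infty$. If \eqref{G} is satisfied with a weight such that
\begin{equation}\label{Car}
\int_1^\infty\frac{\ln\psi(e^s)}{s^2}\,ds=\infty,
\end{equation}
then uniqueness holds.}

\smallskip

{\it {\bf Theorem D.} Let $n\ge2$ and let the integral in \eqref{Car} be finite. There is a time independent field $b\in C^\infty(\R^n)$ with
$$
\div b\in BMO(\R^n),\qquad \psi(\jx)\big(|b|/\jx\big)^p\in L_1(\R^n)\quad\mbox{for all }1\le p<\infty,
$$
such that for every $T>0$ problem \eqref{i1} with $u_0=0$ has a nonzero solution $u\in C^\infty([0,T]\times\R^n)\cap L_\infty(0,T;L_1\cap L_\infty)$.}

\smallskip

The case $\psi\equiv1$ of Theorem D answers the question of \cite{CJMO1}: if the assumption on the support is just deleted, both uniqueness theorems of \cite{M} become false. On the other hand, by Theorem C it may be deleted as soon as $b/\jx^{1-\epsilon}\in L_1(Q)$ for some $\epsilon>0$. The weight equal to $\exp(\ln r/(\ln\ln r)^\gamma)$ for large $r$ suffices exactly when $\gamma\le1$.

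\smallskip

{\it {\bf Remark.} 1. If $1<p<\infty$, $b\in L_1(0,T;W^1_{p'(loc)})$ and $u\in L_\infty(0,T;L_{p(loc)})$ is a weak solution, then $\arctan u$ is a bounded solution by \cite{DL}. So all our uniqueness statements hold for such solutions too.

2. If $b^{(1)}=0$, the proof of Theorem B gives uniqueness under a local assumption: in each ball \eqref{K} holds for some profile with $M(\cdot\,;0)\equiv0$. This covers the uniqueness theorem of \cite{CJMO2}.

3. For $n=1$, \eqref{H} and $b_x\in L_1(0,T;BMO)$ imply \eqref{G} with $b^{(1)}=0$; apply \eqref{log} with $g=\one_{B(0,R)}$. Hence uniqueness holds, and Theorem D needs $n\ge2$.}

\smallskip

Our basic tool is Ambrosio's renormalization theorem, recalled in the Appendix. Duality and damped equations have been used for uniqueness before \cite{DL,BC,CJMO1,CCS1}; the point of Theorem A is that one particular damping detects all nonuniqueness. Reduction to an ordinary differential inequality is the method of \cite{D,M,CJMO1}. The field in Theorem B(c) is modelled on Ponomarev's homeomorphism \cite{P}. The iteration over balls in Theorem C follows the pattern of T\"acklind-type uniqueness proofs for the heat equation, see \cite{G}.

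Generic constants are denoted by $C$, and integrals without a domain are taken over $\R^n$. By $f\in L_1(0,T;{\cal X})$ we mean that $f$ is measurable and $\|f(t)\|_{\cal X}$ has an integrable majorant. The $BMO$ seminorm is the supremum over balls $B$ of $|B|^{-1}\int_B|f-\{f\}_B|dx$, where $\{f\}_B$ is the mean value. We fix a smooth nonincreasing $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$, $\chi=0$ on $[2,\infty)$ and $|\chi'|\le2$.

\section{Proof of Theorem A}

We begin with an estimate for damped equations. Let $z$ be bounded and
$$
Dz+\tilde cz=0,\qquad z(0)=z_0,\qquad\mbox{where } c\le\tilde c\in L_1(0,T;L_{1(loc)}).
$$
Put $y=|z|e^{-\jx/2}$. By the chain and product rules from the Appendix,
\begin{equation}\label{a1}
Dy=-\gamma y,\qquad \gamma=\tilde c+\frac{b\cdot x}{2\jx}\ge(\div b)^++\frac{|b|}2 .
\end{equation}
For $\delta>0$ the function $y_\delta=(y-\delta)^+$ vanishes for large $|x|$, and $Dy_\delta=-\gamma y\one_{\{y>\delta\}}\le-\gamma y_\delta$. We apply \eqref{int} to $y_\delta$ and let $\delta\downarrow0$. Since $\gamma-\div b\ge|b|/2\ge0$, monotone convergence gives
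\begin{equation}\label{a2}
\int y(t)dx+\int_0^t\!\!\int(\gamma-\div b)\,y\,dxd\tau\le\int|z_0|e^{-\jx/2}dx\quad\mbox{for a.e.\ }t.
\end{equation}
In particular $z$ is determined by $z_0$.

Next we construct solutions. Fields $b_j$ as in the Introduction are obtained by cutting off and mollifying. The functions $u_j=u_0(X_j(0;t,x))$ solve \eqref{i1} for $b_j$ and are bounded by $\|u_0\|_{L_\infty}$. The functions $v_j=e^{-I_j}\in(0,1]$ solve \eqref{damp} with $b_j$ and $c_j=(\div b_j)^++|b_j|$. All coefficients converge strongly in $L_1(0,T;L_{1(loc)})$, so weak-$*$ limit points solve \eqref{i1} and \eqref{damp}, respectively. By \eqref{a2} the solution $v$ is unique, hence $v_j\rightharpoonup^*v$.

In the same way $v_j^2$ converges weakly-$*$ to the unique solution of $Dz+2cz=0$, $z(0)=1$. By the chain rule this solution is $v^2$. Consequently $v_j\to v$ in $L_2(Q_R)$, where $Q_R=(0,T)\times B(0,R)$. Convergence in measure yields
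$$
|\{v<e^{-N}\}\cap Q_R|\le\limsup_{j\to\infty}|\{I_j>N\}\cap Q_R|\le|\{v\le e^{-N}\}\cap Q_R|.
$$
As $N\to\infty$ both sides tend to $|\{v=0\}\cap Q_R|$. Thus (ii) and (iv) are equivalent.

Let $u$ be a bounded solution with $u_0=0$. Then $z=uv$ satisfies $Dz+cz=0$, $z(0)=0$, so $uv=0$ by \eqref{a2}. This proves that solutions coincide in $\{v>0\}$. Conversely, the chain rule gives
$$
D\frac{\delta}{\delta+v}=c\,\frac{\delta v}{(\delta+v)^2},\qquad \frac{\delta}{\delta+v}(0)=\frac\delta{\delta+1}.
$$
The right-hand side of the equation is bounded by $c$ and tends to $0$ pointwise as $\delta\downarrow 0$. Passing to the limit we find that $\one_{\{v=0\}}$ solves \eqref{i1} with zero datum. Hence (i) and (ii) are equivalent.

Assume (ii) and take $w=ve^{-\jx/2}$. By \eqref{a1} with $\tilde c=c$ we have $w_t+\div(wb)=-g$, where $g=(\gamma-\div b)w\ge w|b|/2$. By \eqref{a2}, $g\in L_1(Q)$. So (iii) holds.

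Finally assume (iii), with $w_t+\div(wb)=-g$. The functions $t\mapsto\int w\phi\,dx$, $\phi\in C_0^\infty(\R^n)$, are absolutely continuous, so $w$ has a bounded initial trace and $Dw=-g-w\div b$ in the sense of \eqref{weak}. If $u$ is a bounded solution with $u_0=0$, then $z=w|u|$ satisfies $Dz+z\div b=-g|u|\le0$ and $z(0)=0$. Testing with $\chi(|x|/r)$ we get
$$
\int z(t,x)\chi(|x|/r)dx\le\frac2r\|u\|_{L_\infty}\|wb\|_{L_1(Q)}.
$$
Letting $r\to\infty$ we obtain $z=0$, so $u=0$. Theorem A is proved.

\section{Proof of Theorem B}

We first derive a localized inequality, which will also serve in the next section. Let $a$ be as in \eqref{G}. For $s\ge1$ put
$$
\zeta_s(t,x)=\chi\big(1+\ln\jx-s\mu(t)\big),\qquad\mu(t)=\exp\Big(3\int_t^Ta\,d\tau\Big),\qquad\kappa=\mu(0)+1\ge2.
$$
The function $\zeta_s$ is nondecreasing in $s$, equals $1$ for $\jx\le e^s$ and vanishes for $\jx\ge e^{\kappa s}$. Where $\chi'\ne0$ we have $1+\ln\jx\le3s\mu$, so $|b^{(2)}\cdot\nabla\ln\jx|\le3as\mu$ there. Since $\chi'\le0$,
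$$
\partial_t\zeta_s+b^{(2)}\cdot\nabla\zeta_s=\chi'\cdot\big(3as\mu+b^{(2)}\cdot\nabla\ln\jx\big)\le0 .
$$
Let $0\le z\le1$ and $Dz=0$. By the product rule and \eqref{int}, the function $m_s(t)=\int z\zeta_sdx$ has an absolutely continuous representative, with $m_s(0)\le\int z(0)dx$ and
\begin{equation}\label{b1}
\dot m_s\le\int z\zeta_s\div b\,dx+e_s(t),\qquad e_s(t)=2\int_{\jx\ge e^s}\frac{|b^{(1)}|}{\jx}dx .
\end{equation}

{\it Part (a).} A profile satisfies $K(t,m)\le K(t,1)(1+m)$, and on $[\delta,\infty)$ it is Lipschitz in $m$ with the integrable constant $K(t,1)\max(1,1/\delta)$. Hence for $m>0$ the solution $M(\cdot\,;m)$ is global, unique, and continuous and increasing in $m$. If a continuous $y\ge0$ satisfies $y(t)\le m+\int_0^tK(\tau,y)d\tau$ with $m\ge0$, then $Y=m+\delta+\int_0^tK(\tau,y)d\tau$ satisfies $\dot Y\le K(t,Y)$, and Gronwall's lemma gives
\begin{equation}\label{b2}
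y(t)\le M(t;m+\delta)\quad\mbox{for all }\delta>0.
\end{equation}
It follows also that $M(t;0)=\lim_{\delta\downarrow0}M(t;\delta)$, since this limit is a solution and dominates all others.

Take $z=\beta(u)$ and $g=z\zeta_s$. By \eqref{K} and Jensen's inequality,
$$
\int g\div b\,dx=\int_0^1\!\!\int_{\{g>\sigma\}}\div b\,dxd\sigma\le\int_0^1K(t,|\{g>\sigma\}|)d\sigma\le K(t,m_s(t)).
$$
So \eqref{b1} and \eqref{b2} give $m_s(t)\le M\big(t;\int\beta(u_0)dx+\int_0^Te_sd\tau\big)$. Letting $s\to\infty$ we get \eqref{stab}. For uniqueness take $u_0=0$ and $\beta(r)=\min(|r|,1)$.

\smallskip

{\it Part (b).} For $0<\delta\le1$ define
$$
H_\delta(x)=x\ \mbox{ for }|x|\le1,\qquad H_\delta(x)=\frac{x}{|x|^n}\Big(1-\frac{|x|-1}{\delta}\Big)^+\ \mbox{ for }|x|\ge1.
$$
This field vanishes for $|x|\ge1+\delta$, and $|H_\delta|\le1$, $|\nabla H_\delta|\le C/\delta$. Its divergence is $n$ in the unit ball and nonpositive outside. Let $M=M(\cdot\,;m)$ with $m>0$, define $r(t)$ by $|B(0,r(t))|=M(t)$, and set
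\begin{equation}\label{b3}
b(t,x)=\frac{\dot M}{nM}\,r(t)\,H_1\Big(\frac x{r(t)}\Big),\qquad u(t,\cdot)=\one_{B(0,r(t))}.
\end{equation}
In $B(0,r(t))$ we have $b=x\dot r/r$. So this ball is carried by the flow and $u$ is a solution. It gives equality in \eqref{stab} for $\beta(r)=\min(|r|,1)$. Moreover, by concavity and monotonicity of $K$,
\begin{equation}\label{b4}
\int_E\div b\,dx\le\frac{K(t,M)}{M}\min(|E|,M)\le K(t,|E|).
\end{equation}

{\it Part (c).} Let $M=M(\cdot\,;0)$ and $t_*=\sup\{t:M(t)=0\}<T$. Choose $T=t_0>t_1>\dots$ with $M(t_j)=2^{-j}M(T)$; then $t_j\to t_*$. Put $\delta_j=(j+2)^{-2}$, and let $\epsilon_j\le2^{-j}$ be positive numbers to be fixed below. We set $b=0$ for $t\le t_*$ and construct $b$ on $(t_{j+1},t_j]$ by induction.

Let $U_0$ be an open ball of measure $M(T)$. Suppose $U_j$ is open, nonempty and $|U_j|\le M(t_j)$. By Vitali's theorem there are finitely many disjoint closed balls $\overline B(x_i,(1+\delta_j)r_i)\subset U_j$, with $r_i\le\epsilon_j$, of total measure at least $(1-\delta_j)|U_j|$. For $t_{j+1}\le t\le t_j$ put $\varrho(t)=(M(t)/M(t_j))^{1/n}$ and
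$$
b(t,x)=\frac{\dot M}{nM}\sum_ir_i\varrho(t)H_{\delta_j}\Big(\frac{x-x_i}{r_i\varrho(t)}\Big),\qquad E_j(t)=\bigcup_iB(x_i,r_i\varrho(t)).
$$
Then set $U_{j+1}=E_j(t_{j+1})\subset U_j$. We have $|E_j(t)|\le M(t)$, so the induction continues, and
\begin{equation}\label{b5}
2|U_{j+1}|\ge(1-\delta_j)(1+\delta_j)^{-n}|U_j|.
\end{equation}

The divergence equals $\dot M/M$ in $E_j(t)$ and is nonpositive elsewhere, so \eqref{K} follows as in \eqref{b4}. On $(t_{j+1},t_j)$ the field is supported in $U_j$ and
$$
|b|\le\epsilon_j\frac{\dot M}M,\qquad|\nabla b|\le\frac C{\delta_j}\frac{\dot M}M,\qquad\int_{t_{j+1}}^{t_j}\frac{\dot M}Mdt=\ln2 .
$$
As $\sum_j2^{-j/p}\delta_j^{-1}<\infty$, we get $b\in L_1(0,T;W^1_p)$ for all $p<\infty$. Since $\omega(r)/r\to\infty$, we can choose $\epsilon_j$ so small that $\min(Cr/\delta_j,2\epsilon_j)\le2^{-j}\omega(r)$ for all $r>0$. Then $b$ has the required modulus of continuity, with $a=2^{-j}\dot M/M$ on $(t_{j+1},t_j)$.

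For $t>t_*$ let $Y_t$ be the flow from time $T$ back to time $t$. It is bi-Lipschitz. On the $j$-th interval the flow acts on each ball of $E_j$ as a homothety. Therefore the sets $S_j=Y_{t_j}^{-1}(U_j)$ decrease, and the Jacobian of $Y_{t_j}$ on $S_j$ is $2^{-j}$. So $|S_j|=2^j|U_j|$, and by \eqref{b5} the set $S=\bigcap_jS_j$ has positive measure. Put $u(t,\cdot)=\one_{Y_t(S)}$ for $t>t_*$ and $u=0$ for $t\le t_*$. This function solves the equation on each $(t_j,T)$, and $\|u(t_j)\|_{L_1}\le M(t_j)\to0$. Letting $j\to\infty$ in the weak formulation on $(t_j,T)$, we see that $u$ is a nonzero solution with $u_0=0$. Theorem B is proved.

\smallskip

{\it Proof of the Corollary.} Put $\sigma(m)=m/\varphi(m)$. By \cite[Chapter 2, Section 5]{BS}, $\int_E|f|dx\le\|f\|_{\cal X}\,\sigma(|E|)$, the function $\sigma$ is nondecreasing, and it has a concave nondecreasing majorant $\tilde\sigma\le2\sigma$. If \eqref{ri} holds, then $\sigma(0+)=0$, and \eqref{K} holds with $K=a(t)(\tilde\sigma(m)+m)$ for some $a\in L_1(0,T)$. For $m\le1$ we have $K\le Ca(t)\sigma(m)$, so $M(\cdot\,;0)\equiv0$ by Osgood's lemma.

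If \eqref{ri} fails, use \eqref{b3} with $M(t)=t$. Then $b\in L_1(0,T;W^1_1)$ and $\|\nabla b(t)\|_{\cal X}\le C\varphi(2^nt)/t\le C\varphi(t)/t$, which is integrable. The function $u$ is a solution with zero datum, as in part (c).

For an Orlicz space $\varphi(m)=1/\Phi^{-1}(1/m)$. By Fubini's theorem,
$$
\int_0^1\frac{\varphi(m)}mdm=\int_0^\infty\!\!\int_{\Phi^{-1}(e^s)}^\infty\frac{dr}{r^2}\,ds=\int_0^\infty\frac{\ln^+\Phi(r)}{r^2}dr .
$$

\section{Proof of Theorem C}

Let $u$ be a bounded solution with $u_0=0$ and let $z=\min(|u|,1)$. If $\div b\in L_1(0,T;BMO)$, then by \eqref{H} we may take $f=\div b$. We combine \eqref{b1} with inequality \eqref{log} from the Appendix, for $R=e^{\kappa s}$. This gives, for all $s\ge1$,
\begin{equation}\label{c1}
\dot m_s\le A(t)\big(s\,m_s+e^{-2s}\big)+e_s(t),\qquad m_s(0)=0,
\end{equation}
where $A=C\kappa\|f\|_*\in L_1(0,T)$ does not depend on $s$. For a fixed $s$, Gronwall's lemma loses a factor $e^{Cs}$, which $\psi$ need not compensate. We therefore use different values of $s$ at different times.

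Put $s_j=2^j$ and $L_j=\min(\ln\psi(e^{s_j}),s_j)$, a nondecreasing nonnegative sequence. We claim that $\sum L_j/s_j=\infty$. This is clear if $L_j=s_j$ infinitely often. Otherwise it follows from \eqref{Car}, because the integral over $[s_{j-1},s_j]$ is at most $\ln\psi(e^{s_j})/s_j$. Summing by parts we obtain
\begin{equation}\label{c2}
\sum_{j\ge1}\alpha_j=\infty,\qquad\mbox{where }\alpha_j=\frac{L_j-L_{j-1}}{s_j}.
\end{equation}

Fix $t\in(0,T]$ and an integer $J$, and put $t_J=t$. For $j>J$ choose $t_j\le t_{j-1}$ with $\int_{t_j}^{t_{j-1}}A\,d\tau=\alpha_j$ if $\int_0^{t_{j-1}}A\,d\tau>\alpha_j$, and put $t_j=0$ otherwise. By \eqref{c2}, $t_N=0$ for some $N$. Gronwall's lemma for \eqref{c1} with $s=s_j$ gives
$$
m_{s_j}(t_{j-1})\le e^{L_j-L_{j-1}}\Big(m_{s_j}(t_j)+\int_{t_j}^{t_{j-1}}\big(Ae^{-2s_j}+e_{s_j}\big)d\tau\Big).
$$
Let $Z_j=e^{L_j}m_{s_j}(t_j)$. We use $m_{s_{j-1}}\le m_{s_j}$, $e^{L_j}\le e^{s_j}$ and $e^{L_j}\le\psi(e^{s_j})$ to get
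$$
Z_{j-1}\le Z_j+\int_{t_j}^{t_{j-1}}\Big(Ae^{-s_J}+2\int_{\jx\ge e^{s_J}}\psi(\jx)\frac{|b^{(1)}|}{\jx}dx\Big)d\tau .
$$
Now we sum over $J<j\le N$. Since $Z_N=0$, for every $s\le s_J$ we have
$$
m_s(t)\le Z_J\le e^{-s_J}\|A\|_{L_1(0,T)}+2\int_0^T\!\!\int_{\jx\ge e^{s_J}}\psi(\jx)\frac{|b^{(1)}|}{\jx}dxd\tau .
$$
By \eqref{G} the right-hand side tends to $0$ as $J\to\infty$. So $m_s\equiv0$ for all $s$, and $u\equiv0$. Theorem C is proved.

\section{Proof of Theorem D}

We write $x=(\xi,y)\in\R\times\R^d$, where $d=n-1\ge1$. The field will be a sum $b^0+b^1$. The divergence free part $b^0$ brings trajectories from $\xi=+\infty$ in finite time, through a thin tube. The flux through the tube has to tend to zero at infinity, so it has to grow along the way. This growth is supplied by $b^1$, whose divergence is of order $\ln\xi$ in the tube and still belongs to $BMO$.

\smallskip

{\it The parameters.} For $s\ge1$ let $\ell(s)=\ln\psi(e^{s+1})+\sqrt s$. This function is increasing and $\int_1^\infty\ell(s)s^{-2}ds<\infty$. Hence $\ell(s)/s\le\int_s^\infty\ell(\sigma)\sigma^{-2}d\sigma\to0$; in particular $\psi(r)\le Cr^{1/4}$. Take a nonnegative $\theta\in C_0^\infty(0,1)$ with integral $1$ and put
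$$
q(s)=\frac2{s^2}\int\ell(\sigma)\theta(\sigma-2s)d\sigma,\qquad L(s)=\int_1^s\sigma q(\sigma)d\sigma .
$$
Then $q$ is smooth and $2\ell(2s)\le s^2q(s)\le2\ell(2s+1)$. It follows that
\begin{equation}\label{d1}
\int_1^\infty q\,ds<\infty,\qquad s^{-3/2}\le q\le\frac Cs,\qquad|q'|\le\frac Cs,
\end{equation}
and for $s\ge2$
\begin{equation}\label{d2}
L(s)\ge\int_{s/2}^s\frac{2\ell(s)}\sigma d\sigma\ge\ell(s).
\end{equation}
For $\xi>e$ we always write $s=\ln\xi$. We define the speed, the flux and the radius of the tube by
$$
V(\xi)=\frac\xi{q(s)},\qquad F(\xi)=e^{-L(s)},\qquad h(\xi)=(F/V)^{1/d}.
$$
Note that
\begin{equation}\label{d3}
VF'/F=-s,\qquad h^d=Fq/\xi .
\end{equation}
By \eqref{d1} the ratios $V'/V$, $F'/F$ and $h'/h$ are bounded. For $\xi\in\R$ let $\rho(\xi)=\langle\xi\rangle^{-1/(2d)}\le1$. Since $q\to0$, we can fix $\xi_0\ge\max(e^2,4^d)$ such that $h\le\rho^2$ for $\xi\ge\xi_0$. The tube is
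$$
{\cal T}=\{\xi>2\xi_0,\ |y|<h(\xi)\}.
$$
Its measure is finite by \eqref{d1} and \eqref{d3}.

\smallskip

{\it The field.} Put
$$
W=\frac1d\big(1-\chi(\xi/\xi_0)\big)V(\xi)\,\chi\Big(\frac{|y|}{h(\xi)}\Big),\qquad b^0=\big(-\div_y(yW),\ y\,\partial_\xi W\big),
$$
with $W=0$ for $\xi\le\xi_0$. The field $b^0$ is smooth and divergence free. It is supported in $\{\xi\ge\xi_0,\ |y|\le2h\}$, where $|b^0|\le CV$. In $\cal T$ it equals $(-V,\,yV'/d)$. Next put
$$
\Gamma=\ln\frac{\rho^2+|y|^2}{\rho^4+|y|^2}\ge0,\qquad G=2\chi\Big(\frac{|y|}\rho\Big)\Gamma,\qquad b^1=(0,\,yG),
$$
and $b=b^0+b^1\in C^\infty(\R^n)$. In $\cal T$ we have $|y|\le\rho^2$ and $s\ge d\ln4$, so
\begin{equation}\label{d4}
d\,G\ge2d\ln\frac1{2\rho^2}\ge2s-d\ln4\ge s\qquad\mbox{in }{\cal T}.
\end{equation}

{\it The divergence.} We have $\div b=d\,G+y\cdot\nabla_yG$. Observe that $|y\cdot\nabla_y\Gamma|\le2$ everywhere and $\Gamma\le\ln2$ for $|y|\ge\rho$. Hence $\div b-2d\,\Gamma$ is bounded. Further, $\Gamma=2\ln\Delta_1-2\ln\Delta_2$, where the functions $\Delta_i=(\rho^{2i}+|y|^2)^{1/2}$ are positive, $1$-Lipschitz and not smaller than $|y|$. The logarithm of such a function is in $BMO$, see the Appendix. Thus $\div b\in BMO(\R^n)$.

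\smallskip

{\it The growth.} On the support of $b^0$ we have $\xi\le\jx\le e\xi$, so \eqref{d2} gives $\psi(\jx)F\le e^{-\sqrt s}$. By \eqref{d3} and \eqref{d1}, for $p\ge1$,
$$
\int\psi(\jx)\Big(\frac{|b^0|}\jx\Big)^pdx\le C\int_{\xi_0}^\infty\frac{e^{-\sqrt s}}{F}\,q^{-p}h^d\,d\xi\le C\int_1^\infty e^{-\sqrt s}s^{3(p-1)/2}ds<\infty .
$$
The field $b^1$ is supported in $\{|y|\le2\rho\}$. It is bounded, because $|y|\Gamma\le2|y|\ln(1+\rho/|y|)\le2\rho$. Therefore
$$
\int\psi(\jx)\Big(\frac{|b^1|}\jx\Big)^pdx\le C\int_\R\langle\xi\rangle^{1/4-1}\rho^d\,d\xi=C\int_\R\langle\xi\rangle^{-5/4}d\xi<\infty .
$$

{\it The trajectories.} In $\cal T$ the backward trajectories of $b$ satisfy
$$
\dot\xi=V,\qquad\dot y=-(V'/d+G)\,y .
$$
The axis $y=0$ is invariant. For $y\ne0$, using $(|y|/h)^d=V|y|^d/F$, \eqref{d3} and \eqref{d4}, we get
$$
\frac{d}{dt}\ln\Big(\frac{|y|}h\Big)^d=V'-(V'+d\,G)+s\le0 .
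$$
So a backward trajectory starting at $x=(\xi,y)\in\cal T$ stays in $\cal T$. It escapes to $\xi=+\infty$ exactly at the time
$$
\tau(x)=\int_\xi^\infty\frac{d\xi'}{V(\xi')}=\int_{\ln\xi}^\infty q\,ds .
$$
By \eqref{d1} this time is finite and tends to $0$ as $\xi\to\infty$.

\smallskip

{\it The solution.} Given $T>0$, take a nonzero $\phi\in C_0^\infty({\cal T})$ such that $\tau<T/2$ on its support. Let $X_t$ be the local flow of $b$. The set $O$ of those $(t,x)\in[0,T]\times\R^n$ for which $X_{T-t}(x)$ exists is relatively open. Define $u(t,x)=\phi(X_{T-t}(x))$ in $O$ and $u=0$ elsewhere. In $O$ this is a smooth solution of the equation. It vanishes outside the set
$$
\Sigma=\{(t,X_{t-T}(x')):\ x'\in{\rm supp}\,\phi,\ 0\le T-t<\tau(x')\}\subset O.
$$
This set is closed in $[0,T]\times\R^n$. Indeed, let $x_i=X_{t_i-T}(x_i')$ and $(t_i,x_i)\to(t,x)$; we may assume $x_i'\to x'$. The numbers $\tau(x_i')-(T-t_i)=\tau(x_i)$ stay away from zero, because the $x_i$ are bounded. So $T-t<\tau(x')$, and $x=X_{t-T}(x')$ by continuity of the flow.

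Consequently $u$ is a smooth solution on the whole of $[0,T]\times\R^n$. It is bounded, vanishes outside $\cal T$, equals $0$ for $t\le T/2$, and $u(T,\cdot)=\phi\not\equiv0$. Theorem D is proved.

\section{Appendix}

{\it The chain rule.} We use the following theorem of Ambrosio \cite[Theorem 3.5]{A}; for Sobolev fields it is due to \cite{DL}. Let $b\in L_{1(loc)}(I;BV_{loc})$ on an open time interval $I$, and let $\div b\in L_{1(loc)}$. If $z$ is bounded and $Dz=g\in L_{1(loc)}$ in distributions, then $D\beta(z)=\beta'(z)g$ for all $\beta\in C^1(\R)$.

Extending $b$ and $g$ by $0$, and $z$ by $z_0$, to negative times, we see that under \eqref{H}
$$
Dz=g,\ \ z(0)=z_0\qquad\mbox{implies}\qquad D\beta(z)=\beta'(z)g,\ \ \beta(z)(0)=\beta(z_0).
$$
By approximation and dominated convergence this holds for $\beta(r)=|r|$ and $\beta(r)=(r-\delta)^+$, with $\beta'=0$ at the corner. If $g=0$, it holds for every continuous $\beta$. Applying it to the squares of $z_1$, $z_2$ and $z_1+z_2$ gives the product rule $D(z_1z_2)=z_1Dz_2+z_2Dz_1$, with the product of the data as initial datum. Finally, if $z$ vanishes for large $|x|$, then \eqref{weak} gives
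\begin{equation}\label{int}
\int z(t)dx=\int z_0\,dx+\int_0^t\!\!\int(Dz+z\div b)\,dxd\tau\quad\mbox{for a.e.\ }t.
\end{equation}

{\it The logarithmic inequality.} The following estimate replaces \cite[Theorem D]{M}. Let $f\in BMO(\R^n)$, $R\ge e$, and let $0\le g\le1$ vanish outside $B=B(0,R)$. Then
\begin{equation}\label{log}
\int|f|g\,dx\le C(n)\|f\|_*\Big(\ln R\int g\,dx+\frac1R\Big).
\end{equation}
Indeed, the John--Nirenberg inequality \cite{JN} gives $\int_B\exp(|f-\{f\}_B|/\Lambda)dx\le2|B|$ for $\Lambda=C_1(n)\|f\|_*$. Comparing mean values over successively doubled balls we get $|\{f\}_B|\le C\|f\|_*\ln R$. Hence $\int_Be^{|f|/\Lambda}dx\le R^N$ with $N=N(n)$. Since $r\le\gamma+e^{r-\gamma}$ for all real $r,\gamma$, the choice $\gamma=(N+1)\ln R$ yields
$$
g|f|/\Lambda\le(N+1)\,g\ln R+R^{-N-1}e^{|f|/\Lambda}.
$$
Integration over $B$ proves \eqref{log}.

\smallskip

{\it Logarithms of Lipschitz functions.} Let $\Delta(\xi,y)$ be positive and $1$-Lipschitz, with $\Delta\ge|y|$. We show that $\ln\Delta\in BMO(\R^n)$. Take $B=B(x_0,r)$. If $\Delta(x_0)\ge2r$, then $1/2\le\Delta/\Delta(x_0)\le3/2$ in $B$. Otherwise $|y|\le\Delta\le3r$ in $B$, and
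$$
\int_B|\ln\Delta-\ln(3r)|dx\le2r\int_{|y|\le3r}\ln\frac{3r}{|y|}dy=Cr^n .
$$
In both cases the mean oscillation over $B$ is bounded by a constant depending only on $n$.

\end{document}
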